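\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[2]{\medskip\noindent{\em Proof of #1 \ref{#2}.}}{\hfill$\square$\medskip}
\begin{document}
\title{Superdiffusive hydrodynamics for the mean-zero asymmetric exclusion process with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
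\noindent We establish the hydrodynamic limit of the exclusion process on the discrete torus, in any dimension, for every irreducible jump law with mean zero and infinite variance that is attracted to a non-degenerate stable law of index $1<\alpha\le2$. No symmetry is assumed. The limit is the unique weak solution of $\partial_t\rho=(1-\rho)\cL^*\rho+\rho\cL\rho$, where $\cL$ generates the limiting stable process. Convergence is almost sure, from arbitrary initial profiles. This case was left out by Jara (2008) and by Sethuraman and Shahar (2018). The system is not gradient, but a comparison of pair correlations takes the place of the non-gradient method.
\end{abstract}

\section{Introduction}
In the exclusion process, particles attempt jumps distributed according to a law $p$ on $\Z^d$, and jumps onto occupied sites are cancelled. The hydrodynamic limit (\cite{kl}) describes the particle density when space is contracted by a factor $N$ and time is accelerated by the number $\theta_N$ of steps that a free particle needs to travel a distance $N$. Both the limiting equation and the difficulty of deriving it depend strongly on $p$.

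For finite range laws there are three regimes. If $p$ is symmetric, the current is a discrete gradient and the limit is the heat equation. If $p$ has nonzero mean, then $\theta_N=N$ and the limit is the entropy solution of Burgers' equation (\cite{rez}). If $p$ has mean zero and is not symmetric, then $\theta_N=N^2$ and the current is not a gradient. This last case was solved by Xu (\cite{xu}, see also \cite{kom}) with the non-gradient method of \cite{qua,var}. It leads to a nonlinear diffusion equation whose coefficient is not explicit.

For laws with tails $|z|^{-d-\alpha}$, Jara (\cite{jar}) treated the symmetric case $0<\alpha\le2$, where the limit is linear. Sethuraman and Shahar (\cite{ss}) studied asymmetric laws. For $\alpha<1$ they showed that limit points solve a nonlinear integro-differential equation, and for $\alpha\ge1$ they obtained Burgers' equation. For $\alpha>1$ their result requires a nonzero mean (\cite[Section 3.1, Remark 2]{ss}). Related work concerns mean-field equations (\cite{su}) and equilibrium fluctuations in dimension one (\cite{gj}). To our knowledge, the hydrodynamic limit for asymmetric laws with mean zero and infinite variance has remained open. The obstacle is that the short jumps produce a non-gradient term with the diverging factor $\theta_N/N$, which one-block and two-block estimates do not control. Nor can these jumps be discarded, since their drift must cancel the diverging drift of the long ones.

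In this paper we settle this case on the torus, for all irreducible laws in the domain of attraction of a non-degenerate stable law of index $\alpha\in(1,2]$. No pointwise bound on $p$ is needed, and the limiting L\'evy measure may be singular. The hydrodynamic equation is explicit:
\begin{equation}\label{pde}
\partial_t\rho=(1-\rho)\,\cL^*\rho+\rho\,\cL\rho .
\end{equation}
It is nonlinear whenever the stable law is not symmetric. For $\alpha=2$ it is the heat equation of a single particle. Thus the correction to the diffusion coefficient that appears for finite range laws vanishes as soon as the variance is infinite. We also prove that \eqref{pde} is well posed, and that deviations from it have probability at most $e^{-cN^d}$, whatever the initial configuration.

The main idea is the following. The nonlinear part of the current is essentially $\sum_zp(z)\,z\cdot K(z)$, where $K(z)$ is a weighted pair correlation at lag $z$. Since $p$ has mean zero, we may subtract the nearest neighbor correlation $K(e_1)$ from every term. The difference $K(z)-K(e_1)$ is controlled by the cost of moving one particle over a distance $|z|$. For $\alpha<2$ this makes the short jumps negligible. For $\alpha=2$ it only shows that their contribution is bounded, and we gain the missing factor from a four-point identity which uses that $K$ is even.

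A moving particle lemma for symmetric power laws was proved in \cite{jar}. Ours rests on the octopus inequality of \cite{clr}, iterated as in \cite{ak,hs}; see \cite{che} for an earlier use of this inequality to move particles. The exchange estimate and the energy estimate are versions of standard tools (\cite{kl}). As in \cite{kov,bgrs}, exponential bounds are what produces almost sure convergence.

Section \ref{sec_results} describes the model and contains the main theorem. In Section \ref{sec_current} we replace the microscopic current by a function of the empirical density. In Section \ref{sec_cauchy} we prove uniqueness for \eqref{pde} and complete the proof.

\section{Notation and results}\label{sec_results}
We write $\T=\R^d/\Z^d$, $\T_N=(\Z/N\Z)^d$ and ${\bf X}_N=\{0,1\}^{\T_N}$. The Euclidean norm is $|\cdot|$, the first basis vector is $e_1$, and $\la\cdot,\cdot\ra$ is the scalar product of $L^2(\T)$. For a function $w$ on $\T$ we set $\delta_vw(u)=w(u+v)-w(u)$. Let $(\psi_i)_{i\ge1}$ be the real Fourier basis. The set $\cM$ of measurable functions $\T\to[0,1]$ is compact for the distance
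\[
\dist(\rho,\rho')=\sum_i2^{-i}|\la\rho-\rho',\psi_i\ra| ,
\]
which induces the weak topology. Constants $C$ may depend on the jump law, the test function and the time horizon, and on other parameters only when indicated.

\subsection{The system and its random walk}
Let $p$ be a probability on $\Z^d$, and $(S_n)$ the random walk with steps of law $p$. The exclusion process on $\T_N$ has generator
\[
LF(\eta)=\sum_{x\in\T_N}\sum_{z\in\Z^d}p(z)\eta(x)(1-\eta(x+z))\left[F(\eta^{x,x+z})-F(\eta)\right],
\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. Our assumptions are:
\begin{itemize}
\item[{\em(A1)}] the support of $p$ generates the group $\Z^d$;
\item[{\em(A2)}] $\sum|z|p(z)<\infty$, $\sum zp(z)=0$ and $\sum|z|^2p(z)=\infty$;
\item[{\em(A3)}] there is a function $\theta$ on $[1,\infty)$, regularly varying with index $\alpha\in(1,2]$, such that $S_{\lfloor\theta(r)\rfloor}/r$ converges in law, as $r\to\infty$, to a law not supported by a hyperplane.
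\end{itemize}
Given {\em(A2)}, condition {\em(A3)} says that $p$ is in the domain of attraction of a non-degenerate $\alpha$-stable law. We may take $\theta$ nondecreasing with $\theta\ge1$, and we set $\theta_N=\theta(N)$.

The limit law has characteristic function $e^{-\Psi}$, where $\Psi$ is continuous, positively homogeneous of degree $\alpha$, and $\operatorname{Re}\Psi(\xi)>0$ for $\xi\ne0$. The corresponding L\'evy process has generator
\[
\cL\psi=\frac12\sum_{i,j}A_{ij}\partial_i\partial_j\psi+\int(\delta_v\psi-v\cdot\nabla\psi)\,\Pi(dv).
\]
If $\alpha=2$, then $\Pi=0$. If $\alpha<2$, then $A=0$ and $\Pi(cB)=c^{-\alpha}\Pi(B)$ for $c>0$. We let $\cL$ act on periodic functions and denote its adjoint by $\cL^*$.

Let $\Pi_r=\theta(r)\sum_zp(z)\delta_{z/r}$, a sum of Dirac masses, and
\[
\sigma^2(r)=\sum_{|z|\le r}|z|^2p(z),\qquad\tau(r)=\sum_{|z|>r}|z|p(z).
\]
The classical convergence criteria (\cite{rva}, \cite[Section XVII.5]{fel}) and Karamata's theorem (\cite{bgt}) give, as $r\to\infty$,
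\begin{gather}
\theta(r)\sum_zp(z)(1-e^{i\xi\cdot z/r})\to\Psi(\xi),\qquad\Pi_r\to\Pi\ \text{ vaguely on }\R^d\setminus\{0\},\label{rv1}\\
\frac{\theta(r)\sigma^2(r)}{r^2}\to c_0\in(0,\infty),\qquad\frac{r\tau(r)}{\sigma^2(r)}\to\frac{2-\alpha}{\alpha-1}.\label{rv2}
\end{gather}
In particular $\sigma$ is regularly varying with index $1-\alpha/2$. It tends to infinity by {\em(A2)}, so $\theta_N=o(N^2)$. By \eqref{rv1}, for every trigonometric polynomial $\psi$,
\begin{equation}\label{LN}
\cL_N\psi:=\theta_N\sum_zp(z)\delta_{z/N}\psi\longrightarrow\cL\psi\quad\text{uniformly},
\end{equation}
and likewise for the adjoints.

\begin{remark}
In dimension one, take $p(z)=cz^{-1-\alpha}$ for $z\ge1$ and put the remaining mass on $-1$, with $c$ chosen so that the mean is zero. For $\alpha<2$ we have $\theta(r)=r^\alpha$ and $\Pi(dv)=c\,v^{-1-\alpha}{\bf1}_{\{v>0\}}dv$. For $\alpha=2$ we have $\theta(r)\sim r^2/\log r$ and $A=c$.
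\end{remark}

\subsection{Main result}
We first give a meaning to \eqref{pde}. For $w\in L^2(\T)$ let
\[
\cE(w)=\sum_{k\in\Z^d}2\operatorname{Re}\Psi(2\pi k)\,|\widehat w(k)|^2 .
\]
The space $H=\{w:\cE(w)<\infty\}$, with squared norm $\la w,w\ra+\cE(w)$, is the Sobolev space $H^{\alpha/2}(\T)$. For $\alpha<2$ we have $\cE(w)=\iint(\delta_vw)^2\,du\,\Pi(dv)$. For $\rho\in\cM\cap H$ and smooth $\psi$, define $B(\rho,\psi)=\la\rho,\cL\psi\ra$ if $\alpha=2$, and
\begin{equation}\label{defB}
B(\rho,\psi)=\la\rho(1-\rho),\cL\psi\ra-\iint\rho\,\delta_v\rho\,\delta_v\psi\,du\,\Pi(dv)
\end{equation}
if $\alpha<2$. In the latter case, for smooth $\rho$,
\begin{equation}\label{smoothB}
B(\rho,\psi)=\iint\Big[\rho(u)(1-\rho(u+v))\,\delta_v\psi(u)-\rho(u)(1-\rho(u))\,v\cdot\nabla\psi(u)\Big]du\,\Pi(dv).
\end{equation}
A change of variables and an integration by parts show that this equals $\la(1-\rho)\cL^*\rho+\rho\cL\rho,\psi\ra$.

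A {\em weak solution} of \eqref{pde} on $[0,T]$ is a continuous path $t\mapsto\rho_t\in\cM$ such that $\int_0^T\cE(\rho_t)dt<\infty$ and
\begin{equation}\label{weak}
\la\rho_t-\rho_0,\psi_i\ra=\int_0^tB(\rho_s,\psi_i)\,ds,\qquad i\ge1,\ t\le T .
\end{equation}

Let $(\eta_t)$ be the accelerated process, with generator $\theta_NL$, and $\Prob_\eta$ its law when started from $\eta$. The empirical density of $\eta$ is the function $\rho^N(u)=\eta(\lfloor Nu\rfloor)$, an element of $\cM$. That of $\eta_t$ is denoted by $\rho^N_t$.

\begin{theorem}\label{th}
Assume (A1)--(A3), and let $T>0$.

(i) For every $\rho_0\in\cM$, equation \eqref{pde} has a unique weak solution $(U_t\rho_0)_{t\le T}$ starting from $\rho_0$. The map $\rho_0\mapsto(U_t\rho_0)_{t\le T}$ is continuous from $\cM$ to $C([0,T],\cM)$, and each $U_t$ is a contraction in $L^1(\T)$.

(ii) For every $\gamma>0$ there is $c>0$ such that, for all large $N$,
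\[
\max_{\eta\in{\bf X}_N}\Prob_\eta\Big(\sup_{t\le T}\dist\big(\rho^N_t,U_t\rho^N_0\big)>\gamma\Big)\le e^{-cN^d}.
\]
\end{theorem}

By uniqueness, $U_t$ does not depend on $T$. The Borel--Cantelli lemma and the continuity in (i) yield the strong law of large numbers.

\begin{corollary}
Let the processes on $\T_N$, $N\ge1$, be realized on one probability space, with any joint law. If $\rho^N_0\to\rho_0$ in $\cM$ almost surely, then almost surely $\rho^N_t\to U_t\rho_0$ in $\cM$, uniformly on bounded time intervals. The same holds with convergence in probability in both places.
\end{corollary}

\begin{remark}
The right-hand side of \eqref{pde} equals $\cL^*\rho+\rho(\cL-\cL^*)\rho$. The equation is therefore linear exactly when the stable law is symmetric. The theorem does not cover laws of infinite range and finite variance, for which a non-gradient correction is expected to survive as in \cite{xu}.
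\end{remark}

\subsection{Invariant measure and Dirichlet form}
The uniform probability $\nu$ on ${\bf X}_N$ is invariant for $L$ and for all exchanges. Let $\|\cdot\|$ be the norm of $L^2(\nu)$. We set $\nabla_{x,y}F(\eta)=F(\eta^{x,y})-F(\eta)$ and
\[
\Gamma_F(z)=\Big(\sum_{x\in\T_N}\|\nabla_{x,x+z}F\|^2\Big)^{1/2},\qquad z\in\Z^d .
\]
For a probability density $f$ with respect to $\nu$, write $E_fV=\int Vf\,d\nu$ and
\[
\cD(f)=-\frac{\theta_N}{N^d}\int\sqrt f\,L\sqrt f\,d\nu=\frac{\theta_N}{4N^d}\sum_zp(z)\Gamma_{\sqrt f}(z)^2 .
\]
We measure the size of a function $V$ on ${\bf X}_N$ by
\[
\|V\|_*=\sup_f\frac{|E_fV|}{1+\cD(f)}\le\max|V| .
\]
This is the relevant quantity because of the following standard consequence of the Feynman--Kac formula (\cite[Appendix 1]{kl}), whose short proof is recalled in Appendix \ref{app}.

\begin{proposition}\label{fk}
Let $V_s(\eta)$ be continuous in $s\in[0,t]$, and suppose that $E_fV_s\le\cD(f)$ for all $s$ and $f$. Then, for every $\eta$,
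\[
\Prob_\eta\Big(\int_0^tV_s(\eta_s)\,ds>2\Big)\le e^{-N^d}.
\]
\end{proposition}

We shall also use the octopus inequality. It is proved for the interchange process in \cite[Theorem 2.3]{clr}, and passes to ${\bf X}_N$ by conditioning on the number of particles.

\begin{proposition}\label{octopus}
Let $x\in\T_N$, and let $(c_y)_{y\ne x}$ be nonnegative weights. For every $F$,
\[
\sum_{\{y,y'\}\subset\T_N\setminus\{x\}}c_yc_{y'}\|\nabla_{y,y'}F\|^2\le\Big(\sum_{y\neq x}c_y\Big)\sum_{y\ne x}c_y\|\nabla_{x,y}F\|^2 ,
\]
where the first sum is over unordered pairs of distinct sites.
\end{proposition}

\section{The microscopic current}\label{sec_current}
Fix a trigonometric polynomial $\psi$, and let $\pi(\psi)=N^{-d}\sum_x\eta(x)\psi(x/N)$. For $\rho\in\cM$ and $\eps>0$, set
\begin{align*}
q(\rho,v)&=\int_\T\left[\rho(u)\rho(u+v)\,\delta_v\psi(u)-\rho(u)^2\,v\cdot\nabla\psi(u)\right]du,\\
Q_\eps(\rho)&=\int_{|v|>\eps}q(\rho,v)\,\Pi(dv).
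\end{align*}
We have $q(\rho,v)=\la\rho^2,\delta_v\psi-v\cdot\nabla\psi\ra+\la\rho\,\delta_v\rho,\delta_v\psi\ra$. For $\alpha<2$, \eqref{defB} and the Cauchy--Schwarz inequality give, for $\eps\le1$ and $\rho\in\cM\cap H$,
\begin{equation}\label{truncB}
\left|B(\rho,\psi)-\la\rho,\cL\psi\ra+Q_\eps(\rho)\right|\le C\eps^{1-\alpha/2}\big(1+\cE(\rho)^{1/2}\big).
\end{equation}
For $\alpha=2$ the left-hand side is zero. Let $\iota_\kappa$ be the uniform density on the ball of radius $\kappa<1/4$, and define on $\cM$ the bounded continuous function
\[
B_{\eps,\kappa}(\rho,\psi)=\la\rho,\cL\psi\ra-Q_\eps(\rho*\iota_\kappa).
\]
The aim of this section is the following replacement.

\begin{proposition}\label{replace}
\[
\lim_{\eps\to0}\limsup_{\kappa\to0}\limsup_{N\to\infty}\big\|\theta_NL\pi(\psi)-B_{\eps,\kappa}(\rho^N,\psi)\big\|_*=0 .
\]
\end{proposition}

We express the current through pair correlations in Subsection \ref{sub_pairs}. The estimates we need are stated in Subsection \ref{sub_lemmas}, applied in Subsection \ref{sub_proof}, and proved in Subsection \ref{sub_rest}.

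\subsection{Pair correlations}\label{sub_pairs}
For $z\in\Z^d$ let
\[
K(z)=N^{-d}\sum_x\nabla\psi\Big(\frac{x+z/2}N\Big)\eta(x)\eta(x+z),\qquad
J(z)=N^{-d}\sum_x\delta_{z/N}\psi\Big(\frac xN\Big)\eta(x)\eta(x+z).
\]
A direct computation gives
\[
\theta_NL\pi(\psi)=\pi(\cL_N\psi)-\theta_N\sum_zp(z)J(z).
\]
By Taylor's formula at the midpoint, $J(z)=(z/N)\cdot K(z)+O(|z|^3/N^3)$. The errors for $|z|\le\eps N$ add up to at most $C\eps\theta_N\sigma^2(N)/N^2\le C\eps$. Since $p$ has mean zero, we may subtract $(z/N)\cdot K(e_1)$ from each $J(z)$. Therefore, uniformly in $\eta$,
\begin{equation}\label{decomp}
\theta_NL\pi(\psi)=\pi(\cL_N\psi)-W_{N,\eps}-R_{N,\eps}+O(\eps),
\end{equation}
where
\begin{align*}
W_{N,\eps}&=\frac{\theta_N}N\sum_{0<|z|\le\eps N}p(z)\,z\cdot\big(K(z)-K(e_1)\big),\\
R_{N,\eps}&=\theta_N\sum_{|z|>\eps N}p(z)\Big[J(z)-\frac zN\cdot K(e_1)\Big].
\end{align*}

\subsection{Lemmas}\label{sub_lemmas}
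Set $a(r)=(\theta(r\vee1)/\theta_N)^{1/2}$. This function is nondecreasing and satisfies $a(2r)\le Ca(r)$. For fixed $\kappa>0$, $a(\kappa N)\to\kappa^{\alpha/2}$ as $N\to\infty$. In the lemmas below, $f$ is any probability density and $\cD=\cD(f)$. The first one bounds the cost of moving a particle.

\begin{lemma}\label{moving}
For every $z\in\Z^d$, $\ N^{-d/2}\,\Gamma_{\sqrt f}(z)\le Ca(|z|)\sqrt\cD$.
\end{lemma}

The second one turns this cost into a bound on correlations.

\begin{lemma}\label{swap}
(i) If $h(\eta^{y,y'})=h(\eta)$ for all $\eta$, then
\[
\big|E_f[h\,(\eta(y)-\eta(y'))]\big|\le(E_fh^2)^{1/2}\,\|\nabla_{y,y'}\sqrt f\|.
\]
(ii) Let $z,z'\in\Z^d$ be nonzero modulo $N$, and let $\varphi:\T_N\to[-1,1]$. Then
\[
\Big|E_f\Big[N^{-d}\sum_x\varphi(x)\eta(x)\big(\eta(x+z)-\eta(x+z')\big)\Big]\Big|\le Ca(|z-z'|)\sqrt\cD,
\]
and consequently
\begin{equation}\label{crude}
|E_f[K(z)-K(z')]|\le C\Big(a(|z-z'|)\sqrt\cD+\frac{|z-z'|}N\Big).
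\end{equation}
\end{lemma}

The next lemma improves \eqref{crude} by a small factor at lags that are large but not macroscopic. It is needed only for $\alpha=2$.

\begin{lemma}\label{four}
Let $0<\beta\le1/8$, and let $z\in\Z^d$ have norm $r\in[1/\beta,N/8]$. With $C$ independent of $\beta$,
\[
|E_f[K(z)-K(e_1)]|\le C\bigg\{a(2\beta r)\sqrt\cD+\frac{\beta r}N+\frac{r^2}{N^2}+a(r)\sqrt\cD\Big(\frac1{\beta r}+a(r)\sqrt\cD\Big)^{1/2}\bigg\}.
\]
\end{lemma}

The last lemma introduces the smoothed density $\bar\rho=\rho^N*\iota_\kappa$.

\begin{lemma}\label{block}
Let $\varphi:\T\to[-1,1]$ be $1$-Lipschitz, let $z$ be nonzero modulo $N$, and let $\kappa N\ge1$. Then
\begin{multline*}
\Big\|N^{-d}\sum_x\varphi\Big(\frac xN\Big)\eta(x)\eta(x+z)-\int_\T\varphi(u)\,\bar\rho(u)\,\bar\rho\Big(u+\frac zN\Big)du\Big\|_*\\
\le C\Big(a(2\kappa N)+\kappa+\frac1{\kappa N}\Big).
\end{multline*}
\end{lemma}

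\subsection{Proof of Proposition \ref{replace}}\label{sub_proof}
\begin{proof}{Proposition}{replace}
By \eqref{LN}, $\pi(\cL_N\psi)-\la\rho^N,\cL\psi\ra\to0$ uniformly in $\eta$. In view of \eqref{decomp}, it suffices to prove
\begin{gather}
\lim_{\eps\to0}\limsup_{N\to\infty}\|W_{N,\eps}\|_*=0,\label{short}\\
\lim_{\kappa\to0}\limsup_{N\to\infty}\|R_{N,\eps}-Q_\eps(\bar\rho)\|_*=0\quad\text{for every }\eps>0.\label{long}
\end{gather}
We take $\eps\le1/8$ and $N$ large.

\medskip\noindent{\em Step one: proof of \eqref{short} for $\alpha<2$.}
By \eqref{rv2}, $\sqrt{\theta(s)}\le Cs/\sigma(s)$ whenever $s\ge1$ and $\sigma(s)>0$. Using $(y-y')/\sqrt y\le2(\sqrt y-\sqrt{y'})$ for $y>y'\ge0$, we get $\sum_{0<|z|\le r}|z|^2p(z)/\sigma(|z|)\le2\sigma(r)$, the sum being over the support of $p$. Hence, for every $\alpha\in(1,2]$ and $r\le N$,
\begin{equation}\label{sum}
\frac{\theta_N}N\sum_{0<|z|\le r}|z|p(z)\Big(a(|z|)+\frac{|z|}N\Big)\le C\Big(\frac{\sigma(r)}{\sigma(N)}+\frac{\sigma^2(r)}{\sigma^2(N)}\Big)\le C\frac{\sigma(r)}{\sigma(N)}.
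\end{equation}
Apply \eqref{crude} with $z'=e_1$, noting that $|z-e_1|\le2|z|$. For $r\le N/8$ we obtain
\begin{equation}\label{sum2}
\frac{\theta_N}N\sum_{0<|z|\le r}|z|p(z)\,|E_f[K(z)-K(e_1)]|\le C\frac{\sigma(r)}{\sigma(N)}(1+\cD).
\end{equation}
With $r=\eps N$ this gives $\limsup_N\|W_{N,\eps}\|_*\le C\eps^{1-\alpha/2}$.

\medskip\noindent{\em Step two: proof of \eqref{short} for $\alpha=2$.}
Fix $\beta\le1/8$. Since $\theta(2\beta r)/\theta(r)\to4\beta^2$, every sufficiently large $M\ge1/\beta$ has the property that $a(2\beta r)\le\sqrt\beta\,a(r)$ for $r\ge M$. By \eqref{sum2}, the terms with $|z|\le M$ contribute at most $C\sigma(M)/\sigma(N)$ to $\|W_{N,\eps}\|_*$. This tends to $0$, because the variance is infinite. For $M<|z|\le\eps N$, Lemma \ref{four} bounds $|E_f[K(z)-K(e_1)]|$ by
\[
C(1+\cD)\Big(a(|z|)+\frac{|z|}N\Big)\Big(\sqrt\beta+(\beta M)^{-1/2}+a(\eps N)^{1/2}+\eps\Big).
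\]
Summing with the help of \eqref{sum}, we find
\[
\limsup_{N\to\infty}\|W_{N,\eps}\|_*\le C\big(\sqrt\beta+(\beta M)^{-1/2}+\sqrt\eps\big).
\]
We let $M\to\infty$, then $\beta\to0$, and finally $\eps\to0$.

\medskip\noindent{\em Step three: proof of \eqref{long}.}
If $\alpha=2$, then $Q_\eps=0$, and $|R_{N,\eps}|\le C\theta_N\tau(\eps N)/N\to0$ by \eqref{rv2}.

Let $\alpha<2$. By \eqref{rv2}, $\int_{|v|>\eps}(1+|v|)\,\Pi_N(dv)\le C(\eps)$. The functions $\delta_{z/N}\psi$ are bounded and Lipschitz uniformly in $z$, and vanish when $z$ is zero modulo $N$. We apply Lemma \ref{block} to each $J(z)$ and to each component of $K(e_1)$. Since $\bar\rho$ is $C/\kappa$-Lipschitz, the shifts of order $1/N$ arising from $K(e_1)$ cost $O(1/(\kappa N))$. Thus
\[
\Big\|R_{N,\eps}-\int_{|v|>\eps}q(\bar\rho,v)\,\Pi_N(dv)\Big\|_*\le C(\eps)\Big(a(2\kappa N)+\kappa+\frac1{\kappa N}\Big).
\]
Uniformly in $\eta$, the function $q(\bar\rho,\cdot)$ is $C/\kappa$-Lipschitz and bounded by $C|v|$. Moreover $\Pi_N\to\Pi$ vaguely, $\Pi$ charges no sphere centered at $0$, and $\limsup_N\int_{|v|>M}|v|\,\Pi_N(dv)\le CM^{1-\alpha}$ by \eqref{rv2}. Hence the integral above differs from $Q_\eps(\bar\rho)$ by a quantity that tends to $0$ uniformly in $\eta$. This proves \eqref{long}.
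\end{proof}

\subsection{Proofs of the lemmas}\label{sub_rest}
\begin{proof}{Lemma}{moving}
Write $\Gamma=\Gamma_{\sqrt f}$ and $G=\sum_wp(w)\Gamma(w)^2$. We must show that $\Gamma(z)^2\le C\theta(|z|)G$ for $z\ne0$.

\medskip\noindent{\em Step one: bounded displacements.}
The exchange of $x$ and $x+z+z'$ is the composition of the exchanges of $(x,x+z)$, $(x+z,x+z+z')$ and $(x,x+z)$, when the three sites are distinct. Exchanges preserve $\nu$, so Minkowski's inequality gives $\Gamma(z+z')\le2\Gamma(z)+\Gamma(z')$. This is trivial if two of the sites coincide. By induction,
\begin{equation}\label{triangle}
\Gamma(z_1+\dots+z_k)\le2\sum_i\Gamma(z_i).
\end{equation}
Also $\Gamma(-w)=\Gamma(w)$ and $p(w)\Gamma(w)^2\le G$. By {\em(A1)}, for every $r_0$ we thus have $\Gamma(z)^2\le C(r_0)G$ for $|z|\le r_0$.

\medskip\noindent{\em Step two: typical displacements.}
Let $Y,Y'$ be independent with the same law on $\Z^d$. Apply Proposition \ref{octopus} with $c_y=P(x+Y=y\text{ in }\T_N)$, and add to both sides $P(x+Y=x\text{ in }\T_N)\sum_{y\ne x}c_y\|\nabla_{x,y}F\|^2$. With $F=\sqrt f$, this gives
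\[
\tfrac12E\|\nabla_{x+Y,x+Y'}F\|^2\le E\|\nabla_{x,x+Y}F\|^2,
\]
where $E$ averages over $Y,Y'$. Summing over $x$ yields $E\Gamma(Y-Y')^2\le2E\Gamma(Y)^2$. Iterating, for $n$ a power of $2$ and $S'$ an independent copy of $S$,
\begin{equation}\label{iterate}
E\Gamma(S_n-S_n')^2\le2nG .
\end{equation}

Given $z$ with $r=|z|\ge1$, let $n$ be the power of $2$ in $[\theta(r),2\theta(r))$. We claim that there are $c>0$ and $r_0\ge1$ such that
\begin{equation}\label{hit}
P\big(|S_n-S_n'-z|\le r/2\big)\ge c\qquad\text{for }r\ge r_0.
\end{equation}
By compactness it is enough to consider sequences along which $r\to\infty$, $z/r$ converges, and $n/\theta(r)\to t\in[1,2]$. By \eqref{rv1}, $(S_n-S_n')/r$ then converges in law to a vector $Z$ with characteristic function $e^{-2t\operatorname{Re}\Psi}$. This function is positive and integrable, so $Z$ has a continuous density which is positive on a ball $O$ centered at $0$. The sum of $m$ independent copies of $Z$ has the law of $m^{1/\alpha}Z$, so the support of $Z$ contains $m^{1-1/\alpha}O$ for every $m$. It is therefore $\R^d$, and \eqref{hit} follows.

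By \eqref{iterate} and \eqref{hit}, for $|z|\ge r_0$ there is $w\in\Z^d$ with $|z-w|\le|z|/2$ and $\Gamma(w)^2\le C\theta(|z|)G$.

\medskip\noindent{\em Step three: arbitrary displacements.}
We repeat this with $z-w$ in place of $z$, until the remainder has norm less than $r_0$. We obtain $z=w_0+\dots+w_{k-1}+z'$, with $|z'|<r_0$ and $\Gamma(w_i)^2\le C\theta(2^{-i}|z|)G$. Since $\alpha>1$, Potter's bounds (\cite[Theorem 1.5.6]{bgt}) give $\theta(2^{-i}|z|)\le C2^{-i}\theta(|z|)$. We conclude by \eqref{triangle} and step one.
\end{proof}

\begin{proof}{Lemma}{swap}
Let $\tilde f(\eta)=f(\eta^{y,y'})$. The change of variables $\eta\mapsto\eta^{y,y'}$ shows that the expectation in (i) equals
\[
\frac12\int h\,(\eta(y)-\eta(y'))\Big(\sqrt f-\sqrt{\tilde f}\Big)\Big(\sqrt f+\sqrt{\tilde f}\Big)d\nu .
\]
Now use the Cauchy--Schwarz inequality and $\|h\tilde f^{1/2}\|=\|hf^{1/2}\|$.

For (ii), apply (i) with $h=\eta(x)$, which is allowed since $x+z$ and $x+z'$ differ from $x$. By Cauchy--Schwarz, the average over $x$ is at most $N^{-d/2}\Gamma_{\sqrt f}(z'-z)$, and Lemma \ref{moving} applies. For \eqref{crude}, note that the weights in $K(z)$ and $K(z')$ differ by $O(|z-z'|/N)$.
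\end{proof}

\begin{proof}{Lemma}{four}
Let $s=\beta r\ge1$ and $\Lambda=\{j\in\Z^d:|j|\le s\}$, so that $|\Lambda|\ge s$. Set $w=(\lfloor s\rfloor+1)e_1$ and $b=z+w$. Then $s<|w|\le2s\le r/4$. Since $r\le N/8$, the blocks $x+\Lambda$ and $x+b+\Lambda$ are disjoint in $\T_N$, and neither contains $x+z$ or $x+w$. Define
\begin{align*}
h_x&=\frac1{|\Lambda|}\sum_{j\in\Lambda}\big[\eta(x+j)-\eta(x+b+j)\big],\\
Y&=N^{-d}\sum_x\nabla\psi\Big(\frac{x+b/2}N\Big)\,h_x\,\big[\eta(x+z)-\eta(x+w)\big].
\end{align*}

\medskip\noindent{\em Step one: $Y$ is a difference of pair correlations.}
Change $j$ into $-j$ in the second block and expand the product. For each $j$ we get four terms:
\begin{center}
\begin{tabular}{llc}
term&lag&offset\\\hline
$+\,\eta(x+j)\,\eta(x+z)$&$z-j$&$+(w-j)/2$\\
$+\,\eta(x+w)\,\eta(x+b-j)$&$z-j$&$-(w-j)/2$\\
$-\,\eta(x+j)\,\eta(x+w)$&$w-j$&$+(z-j)/2$\\
$-\,\eta(x+z)\,\eta(x+b-j)$&$w-j$&$-(z-j)/2$
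\end{tabular}
\end{center}
The offset is $x+b/2$ minus the midpoint of the pair. Two terms with the same lag have opposite offsets. After summation over $x$, the first order Taylor terms of $\nabla\psi$ therefore cancel, and
\[
Y=\frac2{|\Lambda|}\sum_{j\in\Lambda}\big[K(z-j)-K(w-j)\big]+O(r^2/N^2).
\]
All these lags are nonzero modulo $N$. We use \eqref{crude} to replace $z-j$ by $z$ and $w-j$ by $e_1$, which moves each lag by at most $2s$. Thus
\begin{equation}\label{Yid}
2|E_f[K(z)-K(e_1)]|\le|E_fY|+C\Big(a(2s)\sqrt\cD+\frac sN+\frac{r^2}{N^2}\Big).
\end{equation}

\medskip\noindent{\em Step two: $Y$ is small.}
The function $h_x$ does not depend on $\eta(x+z)$ or $\eta(x+w)$. By Lemma \ref{swap}(i), Cauchy--Schwarz and Lemma \ref{moving},
\begin{equation}\label{Ybound}
|E_fY|\le Ca(r)\sqrt\cD\,\Big(N^{-d}\sum_xE_fh_x^2\Big)^{1/2}.
\end{equation}
Let $\xi_j=\eta(x+j)-\eta(x+b+j)$. Then
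\[
h_x^2\le\frac1{|\Lambda|}+\frac1{|\Lambda|}\sum_{j\in\Lambda}\Big(h_x-\frac{\xi_j}{|\Lambda|}\Big)\xi_j .
\]
The factor in parentheses is bounded by $1$ and does not involve the two sites of $\xi_j$. The same two lemmas give $N^{-d}\sum_xE_fh_x^2\le1/s+Ca(r)\sqrt\cD$. Inserting this into \eqref{Ybound} and \eqref{Yid} proves the lemma.
\end{proof}

\begin{proof}{Lemma}{block}
Let $\Lambda=\{j\in\Z^d:|j|\le\kappa N\}$. If $\lfloor Nu\rfloor=x$, then $\bar\rho(u)$ is the average of $\eta$ over $x+\Lambda$, up to $O(1/(\kappa N))$. Up to an error of this order, the integral in the statement is thus the average over $j,j'\in\Lambda$ of
\[
N^{-d}\sum_x\varphi\Big(\frac{x-j}N\Big)\eta(x)\eta(x+z+j'-j).
\]
Replacing $\varphi((x-j)/N)$ by $\varphi(x/N)$ costs at most $\kappa$. For each $j$, at most one $j'$ makes $z+j'-j$ zero modulo $N$, and these pairs have total weight at most $1/(\kappa N)$. For all other pairs we apply Lemma \ref{swap}(ii) with $z'=z+j'-j$.
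\end{proof}

\section{The Cauchy problem}\label{sec_cauchy}
Proposition \ref{replace} says that the empirical density nearly solves \eqref{pde}. We now show that weak solutions are unique, and that approximate solutions are close to them.

\subsection{Preliminary results}
\begin{proposition}\label{unique}
Any two weak solutions of \eqref{pde} satisfy
\[
\|\rho_t-\rho'_t\|_{L^1}\le\|\rho_0-\rho_0'\|_{L^1},\qquad t\le T.
\]
\end{proposition}

For $\alpha=2$, \eqref{weak} determines the Fourier coefficients of $\rho_t$. The solution is given by the heat semigroup, and the result is clear. We assume $\alpha<2$ in the rest of this subsection.

By homogeneity, $|\Psi|\le C\operatorname{Re}\Psi$. Hence
\begin{equation}\label{sector}
|\la w,\cL\psi\ra|\le C\cE(w)^{1/2}\cE(\psi)^{1/2},\qquad|B(\rho,\psi)|\le C\cE(\rho)^{1/2}\cE(\psi)^{1/2},
\end{equation}
and $B(\rho,\cdot)$ extends continuously to $H$.

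We need two continuity properties. First, if $F$ is Lipschitz and $w_n\to w$ in $H$, then $F(w_n)\to F(w)$ in $H$. Indeed $|\delta_vF(w_n)|\le C|\delta_vw_n|$, so the generalized dominated convergence theorem applies in $L^2(du\,\Pi(dv))$ along almost everywhere convergent subsequences. Second, if $\rho_n\in\cM$ and $\rho_n\to\rho$ in $H$, the same argument gives $\rho_n\delta_v\rho_n\to\rho\,\delta_v\rho$ in that space. By \eqref{defB} and \eqref{sector}, $B$ is therefore jointly continuous on $(\cM\cap H)\times H$.

The following inequality of Kato type reflects the attractiveness of the jump rate $\eta(x)(1-\eta(y))$.

\begin{lemma}\label{kato}
Let $\chi$ be smooth and nondecreasing, with $\chi'$ compactly supported, and let $\Theta(s)=\int_0^sr\chi'(r)\,dr$. For $\rho,\rho'\in\cM\cap H$ and $w=\rho-\rho'$,
\[
B(\rho,\chi(w))-B(\rho',\chi(w))\le C\big(\cE(\rho)+\cE(\rho')\big)^{1/2}\,\cE(\Theta(w))^{1/2},
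\]
where $C$ does not depend on $\chi$.
\end{lemma}

\begin{proof}{Lemma}{kato}
By mollification and the continuity just established, we may assume that $\rho$ and $\rho'$ are smooth, and use \eqref{smoothB}. Let $m=1-\rho-\rho'$. We have $\rho(1-\rho)-\rho'(1-\rho')=mw$, and
\[
\rho(u)(1-\rho(u+v))-\rho'(u)(1-\rho'(u+v))=(1-\rho(u+v))\,w(u)-\rho'(u)\,w(u+v).
\]
Since $\chi'\ge0$,
\[
w(u)\,\delta_v[\chi(w)](u)\le\delta_v[\Theta(w)](u)\le w(u+v)\,\delta_v[\chi(w)](u).
\]
The coefficients $1-\rho(u+v)$ and $\rho'(u)$ are nonnegative, and their difference is $m(u)-\delta_v\rho(u)$. Moreover $w\nabla[\chi(w)]=\nabla[\Theta(w)]$. The left-hand side in the lemma is thus at most
\begin{multline*}
\iint\Big[(m-\delta_v\rho)\,\delta_v[\Theta(w)]-m\,v\cdot\nabla[\Theta(w)]\Big]du\,\Pi(dv)\\
=\la m,\cL[\Theta(w)]\ra-\iint\delta_v\rho\,\delta_v[\Theta(w)]\,du\,\Pi(dv).
\end{multline*}
We conclude by \eqref{sector} and Cauchy--Schwarz.
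\end{proof}

\begin{proof}{Proposition}{unique}
Let $\chi$ be smooth, odd, nondecreasing, and equal to $1$ on $[1,\infty)$. Set $\chi_n(s)=\chi(ns)$ and $\Phi_n(s)=\int_0^s\chi_n$, and let $\Theta_n$ be associated with $\chi_n$ as in Lemma \ref{kato}. Write $w_t=\rho_t-\rho_t'$, and let $P_k$ be the orthogonal projection onto frequencies of norm at most $k$. By \eqref{weak}, the coefficients of $P_kw_t$ are absolutely continuous in $t$, and
\[
\int_\T\big[\Phi_n(P_kw_t)-\Phi_n(P_kw_0)\big]du=\int_0^t\big[B(\rho_s,g^k_s)-B(\rho'_s,g^k_s)\big]ds,
\]
where $g^k_s=P_k[\chi_n(P_kw_s)]$. For almost every $s$, $g^k_s\to\chi_n(w_s)$ in $H$ as $k\to\infty$. By \eqref{sector}, the integrand is dominated by $C(n)(\cE(\rho_s)+\cE(\rho'_s))$. Letting $k\to\infty$ and applying Lemma \ref{kato}, we get
\[
\int_\T\big[\Phi_n(w_t)-\Phi_n(w_0)\big]du\le C\int_0^t\big(\cE(\rho_s)+\cE(\rho_s')\big)^{1/2}\,\cE(\Theta_n(w_s))^{1/2}\,ds .
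\]
The functions $\Theta_n$ tend uniformly to $0$, and their Lipschitz constants are bounded by $\sup_r|r\chi'(r)|$. By dominated convergence, the right-hand side tends to $0$ as $n\to\infty$. Finally, $\Phi_n\to|\cdot|$ uniformly.
\end{proof}

\subsection{Proof of Theorem \ref{th}}
\subsubsection{Exponential estimates}
We call a condition on c\`adl\`ag paths $\rho:[0,T]\to\cM$ {\em typical} if there is $c>0$ such that, for all large $N$ and all initial configurations, $(\rho^N_t)_{t\le T}$ violates it with probability at most $e^{-cN^d}$.

\begin{lemma}\label{typ1}
Let $\psi$ be a trigonometric polynomial and $\gamma>0$. For every small enough $\eps$ there is $\kappa_0>0$ such that, for each $\kappa<\kappa_0$, the following condition is typical:
\begin{equation}\label{cond1}
\sup_{t\le T}\Big|\la\rho_t-\rho_0,\psi\ra-\int_0^tB_{\eps,\kappa}(\rho_s,\psi)\,ds\Big|\le\gamma .
\end{equation}
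\end{lemma}

\begin{proof}{Lemma}{typ1}
Let $V=\theta_NL\pi(\psi)-B_{\eps,\kappa}(\rho^N,\psi)$ and $\gamma'=\gamma/(3T+9)$. Up to $O(1/N)$, the expression inside the absolute value, evaluated at $\rho^N$, is $M_t+\int_0^tV(\eta_s)ds$. Here $M$ is the Dynkin martingale of $\pi(\psi)$.

By Proposition \ref{replace}, $\|V\|_*\le\gamma'$ if $\eps$ is small, then $\kappa$ small, and then $N$ large. Proposition \ref{fk}, applied to $\pm V/\gamma'-1$, shows that for each $t\le T$,
\[
\Prob_\eta\Big(\Big|\int_0^tV(\eta_s)ds\Big|>\gamma'(T+2)\Big)\le2e^{-N^d}.
\]
We also have $|V|\le C\theta_N/N+C(\eps)\le C(\eps)N$. Take a union bound over $t\in N^{-2}\Z\cap[0,T]$. For large $N$, it gives $\sup_{t\le T}|\int_0^tV(\eta_s)ds|\le\gamma/3$ outside an event of probability at most $2(TN^2+1)e^{-N^d}$.

By \eqref{rv2}, $\theta_N\sum_zp(z)\min(1,|z|^2/N^2)\le C$. Hence, for $|\lambda|\le1$ and $F=\lambda N^d\pi(\psi)$,
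\[
\theta_Ne^{-F}Le^F\le\theta_NLF+C\lambda^2N^d .
\]
It follows that $\exp\{N^d(\lambda M_t-C\lambda^2t)\}$ is a supermartingale. The maximal inequality, with $|\lambda|$ small, gives $\sup_{t\le T}|M_t|\le\gamma/3$ outside an event of probability at most $2e^{-cN^d}$.
\end{proof}

The second family of conditions will give the energy bound. Let $\mathcal S=-(\cL+\cL^*)$, so that $\la G,\mathcal SG\ra=\cE(G)$.

\begin{lemma}\label{typ2}
Let $G_s=\sum_ig_i(s)\psi_i$ be a finite sum with continuous coefficients. The following condition is typical:
\begin{equation}\label{cond2}
\int_0^T\la\rho_s-G_s,\mathcal SG_s\ra\,ds\le3 .
\end{equation}
\end{lemma}

\begin{proof}{Lemma}{typ2}
Write $d_s(x,z)=\delta_{z/N}G_s(x/N)$, and set
\[
V_s(\eta)=\frac{\theta_N}{N^d}\sum_{x,z}p(z)\Big[d_s(x,z)\big(\eta(x+z)-\eta(x)\big)-d_s(x,z)^2\Big].
\]
Lemma \ref{swap}(i) with $h=1$, and the inequality $yy'-y^2\le y'^2/4$, give $E_fV_s\le\cD(f)$. By summation by parts and \eqref{LN}, $V_s-\la\rho^N-G_s,\mathcal SG_s\ra\to0$ uniformly in $s$ and $\eta$. The result follows from Proposition \ref{fk}.
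\end{proof}

\subsubsection{Compactness and conclusion}
For each $\psi=\psi_i$ and $\gamma=1/m$, with $m\ge1$, choose one $\eps\le1/m$ for which Lemma \ref{typ1} applies. Let $\mathcal C$ consist of the corresponding conditions \eqref{cond1} for all rational $\kappa<\kappa_0$, and of the conditions \eqref{cond2} whose coefficients $g_i$ are rational polynomials. This is a countable family of typical conditions. Each of them is preserved under uniform convergence of paths.

\begin{lemma}\label{compact}
Let $(\rho^{(n)})$ be a sequence of paths such that each condition of $\mathcal C$ holds for all large $n$. Then a subsequence converges uniformly to a weak solution of \eqref{pde} which satisfies every condition of $\mathcal C$.
\end{lemma}

\begin{proof}{Lemma}{compact}
Since $B_{\eps,\kappa}$ is bounded, \eqref{cond1} gives, for all $i,m$ and $h>0$,
\[
\limsup_{n\to\infty}\sup_{|t-s|\le h}\big|\la\rho^{(n)}_t-\rho^{(n)}_s,\psi_i\ra\big|\le\frac2m+C(i,m)\,h .
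\]
As $\cM$ is compact, the Arzel\`a--Ascoli argument provides a subsequence converging uniformly to a continuous path $\rho$. This path satisfies all of $\mathcal C$.

By approximation, \eqref{cond2} holds for $G_s=P_k\rho_s/2$. This reads $\int_0^T\cE(P_k\rho_s)ds\le12$. Letting $k\to\infty$ shows that $\rho$ has finite energy.

Next let $\kappa\to0$ in \eqref{cond1}. Since $\rho_s*\iota_\kappa\to\rho_s$ in $L^2$, we may replace $Q_\eps(\rho_s*\iota_\kappa)$ by $Q_\eps(\rho_s)$. Finally let $m\to\infty$. By \eqref{truncB} and the energy bound, we obtain \eqref{weak}.
\end{proof}

\begin{proof}{Theorem}{th}
We fix an enumeration of $\mathcal C$.

\medskip\noindent{\em Step one: proof of (i).}
Given $\rho_0\in\cM$, choose configurations whose empirical densities converge to $\rho_0$. For every $n$, if $N$ is large, the process satisfies the first $n$ conditions of $\mathcal C$ with positive probability. Choose one such trajectory $\rho^{(n)}$, with $N\ge n$. Lemma \ref{compact} yields a weak solution starting from $\rho_0$. Uniqueness and the contraction property are given by Proposition \ref{unique}. In particular, every weak solution satisfies all of $\mathcal C$.

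Now suppose $\rho_0^{(n)}\to\rho_0$ in $\cM$. Apply Lemma \ref{compact} to any subsequence of the paths $(U_t\rho_0^{(n)})_{t\le T}$. By uniqueness, the only possible limit is $(U_t\rho_0)_{t\le T}$. This proves continuity.

\medskip\noindent{\em Step two: proof of (ii).}
Let $\gamma>0$. We claim that there is $n$ such that every path satisfying the first $n$ conditions of $\mathcal C$ has $\sup_{t\le T}\dist(\rho_t,U_t\rho_0)\le\gamma$. Otherwise, choose a counterexample $\rho^{(n)}$ for each $n$. By Lemma \ref{compact}, a subsequence converges uniformly to a solution $(U_t\rho_0)_{t\le T}$, and $\rho^{(n)}_0\to\rho_0$ along it. By step one, $U_t\rho^{(n)}_0$ converges uniformly to the same solution, a contradiction.

The event in (ii) thus forces the violation of one of finitely many typical conditions, and a union bound completes the proof.
\end{proof}

\appendix
\section{Proof of Proposition \ref{fk}}\label{app}
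For $s\le t$, let $u_s(\eta)$ be the expectation of $\exp\{N^d\int_s^tV_r(\eta_r)dr\}$ given $\eta_s=\eta$. It is positive, and solves $\partial_su_s+\theta_NLu_s+N^dV_su_s=0$ with $u_t=1$. With $f_s=u_s^2/\|u_s\|^2$, we get
\[
\frac d{ds}\|u_s\|^2=2N^d\|u_s\|^2\big(\cD(f_s)-E_{f_s}V_s\big)\ge0 .
\]
Thus $\|u_0\|\le1$. Every configuration has $\nu$-measure $2^{-N^d}$, so $u_0(\eta)\le2^{N^d/2}$. By Markov's inequality, the probability in the statement is at most $2^{N^d/2}e^{-2N^d}\le e^{-N^d}$.\hfill$\square$

\end{document}
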